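# A short proof of the universality of the local limit of preferential attachment models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider affine preferential attachment models whose vertices arrive with i.i.d. numbers of edges. Garavaglia, Hazra, van der Hofstad and Ray proved that four such models converge locally in probability to the random Pólya point tree. We give a short proof that treats the four models at once, uses no Pólya urn representation, and needs only a finite mean for the out-degrees.

The proof has two steps. If we prescribe all edges that point into a finite set of vertices, then the probability of the outcome is an explicit product. Fatou's lemma turns the asymptotics of this product into local convergence. One further estimate gives the same limit when neighbours are drawn without replacement, as conjectured by the same authors.

## 1. Introduction

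### 1.1. Preferential attachment models and their local limits

Many real-world networks grow over time and have power-law degrees. Preferential attachment models, popularised by Barabási and Albert [3], explain the second feature by the first: new vertices prefer to connect to vertices of high degree. Deijfen et al. [9] studied a version in which the number of edges of a new vertex, its *out-degree*, is random.

Local convergence [1, 5] describes such a graph as seen from a typical vertex. For constant out-degrees, Berger et al. [6] identified the local limit as the Pólya point tree. Garavaglia et al. [11] extended this to i.i.d. out-degrees, negative fitness parameters and four attachment rules. Their proof represents three of the rules as Pólya urn graphs, approximates the Beta variables of the urns by Gamma variables, and reaches the fourth rule by a coupling.

**Main results and innovation of this paper.** We prove the main theorem of [11] directly from the attachment probabilities. The new ingredient is the choice of event. Along with a neighbourhood, we record the edges that point into its boundary. This fixes the whole degree history of every vertex in the neighbourhood, so no random quantity is left to estimate.

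### 1.2. The models

Let $M$ be a positive integer-valued random variable with mean $\mu<\infty$, and write $p_m=\mathbb P(M=m)$. Fix $\delta>-\inf\operatorname{supp}(M)$, and put
$$
\theta=2\mu+\delta,\qquad \chi=\frac{\mu+\delta}{\theta}\in(0,1),\qquad\text{so that}\qquad 1-\chi=\frac{\mu}{\theta}.
$$
Let $m_1=m_2=1$, let $(m_v)_{v\ge3}$ be i.i.d. copies of $M$, and write $m_{[v]}=m_1+\dots+m_v$. We write $\mathbb P_{\boldsymbol m}$ and $\mathbb E_{\boldsymbol m}$ for probability and expectation given $\boldsymbol m=(m_v)_{v\geq1}$.

The initial graph $G_2$ has vertex set $\{1,2\}$ and degrees larger than $-\delta$. Vertex $v\geq3$ attaches its edges $(v,1),\dots,(v,m_v)$ in this order, which produces the graph $G_v$. Let $d_u(v)$ be the degree of $u$ in $G_v$, and let $d_u(v,j-1)$ be its degree just before $(v,j)$ is attached. Self-loops count twice.

Given $\boldsymbol m$ and the past, the edge $(v,j)$ ends at $u\in[v]=\{1,\dots,v\}$ with probability proportional to the following weight. The names of the models are those of [11].

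| Model | Weight of $u<v$ | Weight of $u=v$ |
|---|---|---|
| (A) | $d_u(v,j-1)+\delta$ | $d_v(v,j-1)+1+j\delta/m_v$ |
| (B) | $d_u(v,j-1)+\delta$ | $d_v(v,j-1)+(j-1)\delta/m_v$ |
| (D) | $d_u(v,j-1)+\delta$ | $0$ |
| (E) | $d_u(v-1)+\delta$ | $0$ |
| (F) | $d_u(v-1)+\delta$, or $0$ if $v$ has already chosen $u$ | $0$ |

Rule (F) requires $m_v<v$. Almost surely this fails for only finitely many $v$, and we let those vertices use rule (E).

### 1.3. Vertex-marked local convergence

Give vertex $u$ of $G_n$ the mark $u/n$. For a marked graph $G$, let $B_r^{G}(v)$ be the marked subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$.

A *test function* is a bounded measurable function $h$ of finite rooted marked graphs, invariant under isomorphism, that is Lebesgue-almost everywhere continuous in the marks on each fixed rooted tree.

**Definition 1.1 (Vertex-marked local convergence).** The sequence $(G_n)$ converges *vertex-marked locally in probability* to a random rooted marked tree $(T,\varnothing)$ if, for every $r\geq 0$ and every test function $h$,
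$$
X_n(h):=\frac1n\sum_{v\in[n]}h\big(B_r^{G_n}(v)\big)\ \xrightarrow{\ \mathbb P\ }\ \bar h:=\mathbb E\big[h\big(B_r^{T}(\varnothing)\big)\big].
$$

The definition in [11, Definition 1.3] asks this only for the indicator that the neighbourhood is isomorphic to a given graph, with marks within a given distance of given values. On a fixed tree, such a condition restricts the marks to a finite union of boxes, so these indicators are test functions.

### 1.4. The random Pólya point tree

We recall the tree $T=\mathrm{RPPT}(M,\delta)$ from [11, Section 1.4]. Its *nodes* are finite words of positive integers. The root is $\varnothing$, and $\omega\ell$ is the $\ell$-th child of $\omega$.

A node $\omega$ has an out-degree $m(\omega)$, a strength $\Gamma_\omega$ and an age $A_\omega\in(0,1)$, which is its mark. Ages are birth times, so a smaller age means an older node. A node other than the root has type $\mathsf O$ or $\mathsf Y$, according to whether it is older or younger than its parent.

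Given the type of $\omega$, the pair $(m(\omega),\Gamma_\omega)$ is drawn independently as follows. All Gamma laws have scale 1.

| Node | $\mathbb P(m(\omega)=m)$ | Law of $\Gamma_\omega$ given $m(\omega)=m$ | Number of $\mathsf O$ children |
|---|---|---|---|
| root | $p_m$ | $\mathrm{Gamma}(m+\delta)$ | $m$ |
| $\mathsf O$ | $(m+\delta)p_m/(\mu+\delta)$ | $\mathrm{Gamma}(m+\delta+1)$ | $m$ |
| $\mathsf Y$ | $mp_m/\mu$ | $\mathrm{Gamma}(m+\delta)$ | $m-1$ |

The age of the root is uniform on $(0,1)$. The $\mathsf O$ children of $\omega$ are listed first, and have ages $U^{1/\chi}A_\omega$ with independent uniform variables $U$. The $\mathsf Y$ children follow in increasing order of age. Their ages are the points of a conditionally independent Poisson process on $[A_\omega,1]$ with intensity
$$
x\mapsto(1-\chi)\,\Gamma_\omega\,A_\omega^{\chi-1}x^{-\chi}.
$$

### 1.5. Main results and discussion

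**Theorem 1.2 (Local convergence of models (A), (B), (D) and (E)).** *Let $\mathbb E[M]<\infty$ and $\delta>-\inf\operatorname{supp}(M)$. Then models (A), (B), (D) and (E) converge vertex-marked locally in probability to $\mathrm{RPPT}(M,\delta)$.*

**Theorem 1.3 (Local convergence of model (F)).** *Under the same assumptions, model (F) has the same limit.*

**Observations.**

1. Theorem 1.2 contains [11, Theorem 1.5], which assumes $\mathbb E[M^p]<\infty$ for some $p>1$.
2. Theorem 1.3 confirms the conjecture on model (F) in [11, Section 1.5]. It is not used in the proof of Theorem 1.2.
3. The only limit theorems we need are the strong law of large numbers, Fatou's lemma and dominated convergence.

**Idea of the proof of Theorem 1.2.** Fix a finite set $S$ of vertices with labels of order $n$, and prescribe exactly which edges end in $S$. Then attach the edges one at a time. As long as the prescription is followed, the degrees in $S$ are known, and hence so is the probability that the next edge follows it too. The probability of the whole event is the product of these numbers. After scaling, it is asymptotic to a density of the RPPT.

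These densities have total mass one. A lower bound therefore suffices, and we never have to estimate the probability of cycles, very old vertices, large degrees or overlapping neighbourhoods. The product applies equally well to two neighbourhoods, which gives the second moment.

**Relation to the literature.** The earlier proofs that we know of for undirected neighbourhoods in these models with several edges per vertex use Pólya urns [6, 11], [12, Chapter 5], as does Lo's result for trees with random fitness [13]. From [11, 12] we keep the plan of numbering the edges, computing joint densities of ages, and applying the second moment method. Lemma 2.3 is a version of the density and size-biasing computations in [11, Section 5.1], and we prove it in full.

Computing subgraph probabilities step by step goes back to Bollobás and Riordan [8]. Viewing degrees as independent birth processes underlies the work of Rudas, Tóth and Valkó [14] on trees, and that of Dereich and Mörters [10] on a model with conditionally independent edges. Banerjee, Deka and Olvera-Cravioto [2] use branching processes in place of urns and also assume only a finite mean, but they treat in-components only. Bhamidi et al. [7] use age-marked trees to find the local limit of a tree model that has no urn representation. Deducing convergence from a lower bound and total mass one is Scheffé's argument [15].

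**Structure of the rest of the article.** Section 2 isolates what the models have in common and introduces the events that we use. Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.3.

## 2. Preliminary results

### 2.1. Common features of the models

Let $\pi_{v,j}(u)$ be the probability that $(v,j)$ ends at $u$, given $\boldsymbol m$ and all earlier edges. The total weight of $G_{v-1}$ is
$$
c_v:=\sum_{u<v}\big(d_u(v-1)+\delta\big)=d_1(2)+d_2(2)+2(m_{[v-1]}-2)+(v-1)\delta. \tag{2.1}
$$
We call an attachment rule, which may depend on $n$, *regular* if the following holds. There are numbers $c_{v,j}>0$, which may depend on $\boldsymbol m$ and the earlier edges, and a deterministic sequence $b_n=o(n)$ such that, for all $3\le v\le n$ and $j\le m_v$:

- **(P1)** if $u<v$ and no earlier edge of $v$ ends at $u$, then $\pi_{v,j}(u)=(d_u(v-1)+\delta)/c_{v,j}$;
- **(P2)** $\pi_{v,j}(u)\le(d_u(v,j-1)+1+|\delta|)/c_{v,j}$ for all $u\le v$;
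- **(P3)** $|c_{v,j}-c_v|\le 2m_v+b_n$.

**Lemma 2.1 (Regularity of the models).** *Rules (A), (B), (D) and (E) are regular.*

*Proof.* Let $c_{v,j}$ be the sum of the weights. Then (P1) and (P2) can be read off from the table in Section 1.2. In the four models, $c_{v,j}-c_v$ equals, respectively,
$$
2j-1+\frac{j\delta}{m_v},\qquad 2j-2+\frac{(j-1)\delta}{m_v},\qquad j-1,\qquad 0.
$$
So (P3) holds with $b_n=|\delta|$. ∎

### 2.2. Patterns in the random Pólya point tree

Fix $r\geq0$ from now on. Orient each edge of $T$ from its younger endpoint $\omega'$ to its older endpoint $\omega$, and write $\omega'\to\omega$. Every node $\omega$ then has $m(\omega)$ outgoing edges, which we number as follows. If $\omega$ has type $\mathsf Y$, the edge to its parent gets an independent uniform number in $[m(\omega)]$. For every node $\omega$, the edges to its $\mathsf O$ children get the unused numbers in $[m(\omega)]$, in increasing order. Write $j(\omega',\omega)$ for the number of the edge $\omega'\to\omega$.

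**Definition 2.2 (Patterns).** The *inner* nodes of $T$ are those within distance $r$ of the root. The *outer* nodes are the $\mathsf Y$ children of the nodes at distance exactly $r$. The *pattern* of $T$ is the subtree formed by the inner and outer nodes, together with their names, types, out-degrees and edge numbers. Ages and strengths are not part of the pattern.

The pattern is almost surely finite, so it takes values in a countable set $\mathcal T$. For $\mathrm t\in\mathcal T$, let $V(\mathrm t)$, $V^\circ(\mathrm t)$ and $E(\mathrm t)$ be its sets of nodes, inner nodes and edges. Let $k(\omega)$ be the number of edges of $\mathrm t$ that point to $\omega$. Every edge of $\mathrm t$ points to an inner node, and every node at distance less than $r$ from the root has all its $m(\omega)$ outgoing edges in $\mathrm t$.

A vector $\boldsymbol a=(a_\omega)_{\omega\in V(\mathrm t)}$ of distinct numbers is *compatible* with $\mathrm t$ if $a_{\omega'}>a_\omega$ whenever $\omega'\to\omega$, and its entries increase along the $\mathsf Y$ children of each node. Let $D(\mathrm t)$ be the set of compatible vectors in $(0,1)^{V(\mathrm t)}$. We write $x^{\overline k}=x(x+1)\cdots(x+k-1)$.

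**Lemma 2.3 (Density of a pattern).** *The probability that $T$ has pattern $\mathrm t$, with ages in $\mathrm d\boldsymbol a$, is $f(\mathrm t,\boldsymbol a)\,\mathrm d\boldsymbol a$, where for $\boldsymbol a\in D(\mathrm t)$*
$$
f(\mathrm t,\boldsymbol a)=\prod_{\omega\in V(\mathrm t)}p_{m(\omega)}\prod_{\omega\in V^\circ(\mathrm t)}(m(\omega)+\delta)^{\overline{k(\omega)}}\,a_\omega^{(1-\chi)(m(\omega)+\delta)}\prod_{\omega'\to\omega}\frac{a_{\omega'}^{-\chi}}{\theta}. \tag{2.2}
$$

*Proof.* Put
$$
\kappa(x,y)=\theta^{-1}x^{\chi-1}y^{-\chi},\qquad \nu(m,\mathrm d\gamma)=p_m\,\mathbb P\big(\mathrm{Gamma}(m+\delta)\in\mathrm d\gamma\big).
$$
The $\mathrm{Gamma}(s+1)$ density is $\gamma/s$ times the $\mathrm{Gamma}(s)$ density. Hence $(m(\omega),\Gamma_\omega)$ has law $\nu$ at the root, $\frac{\gamma}{\mu+\delta}\nu$ at an $\mathsf O$ node, and $\frac m\mu\nu$ at a $\mathsf Y$ node. We generate the pattern from the root outwards, and for now also record the strengths $\gamma_\omega$.

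- The root has age density $1$ and contributes a factor $\nu$.
- An $\mathsf O$ child $\omega$ of $\omega'$ has age density $\chi a_\omega^{\chi-1}a_{\omega'}^{-\chi}=(\mu+\delta)\kappa(a_\omega,a_{\omega'})$. With its out-degree and strength, it contributes $\gamma_\omega\kappa(a_\omega,a_{\omega'})\,\nu$.
- The $\mathsf Y$ children of an inner node $\omega$ form a Poisson process with intensity $\mu\gamma_\omega\kappa(a_\omega,\cdot)$ and total mass $\gamma_\omega(a_\omega^{\chi-1}-1)$. The density of its ordered points is $\mathrm e^{-\gamma_\omega(a_\omega^{\chi-1}-1)}$ times the product of the intensities at these points. With its out-degree, strength and edge number, each such child $\omega'$ thus contributes
$$
\mu\gamma_\omega\kappa(a_\omega,a_{\omega'})\cdot\frac{m(\omega')}{\mu}\,\nu\cdot\frac1{m(\omega')}=\gamma_\omega\kappa(a_\omega,a_{\omega'})\,\nu .
$$

Every edge $\omega'\to\omega$ therefore contributes $\gamma_\omega\kappa(a_\omega,a_{\omega'})$, whichever endpoint is the parent. The joint density is
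$$
\prod_{\omega\in V(\mathrm t)}\nu(m(\omega),\mathrm d\gamma_\omega)\prod_{\omega\in V^\circ(\mathrm t)}\gamma_\omega^{k(\omega)}\mathrm e^{-\gamma_\omega(a_\omega^{\chi-1}-1)}\prod_{\omega'\to\omega}\kappa(a_\omega,a_{\omega'}).
$$
We now integrate out the strengths. An outer node gives $p_{m(\omega)}$, and for an inner node we use
$$
\int_0^\infty\gamma^k\mathrm e^{-\gamma(a^{\chi-1}-1)}\,\nu(m,\mathrm d\gamma)=p_m\,(m+\delta)^{\overline k}\,a^{(1-\chi)(m+\delta+k)}.
$$
The factor $a_\omega^{(1-\chi)k(\omega)}$ cancels the factors $a_\omega^{\chi-1}$ from the $k(\omega)$ edges that point to $\omega$. This leaves (2.2). ∎

### 2.3. Patterns in the preferential attachment graph

Let $\mathrm t\in\mathcal T$, and let $\boldsymbol v\in\{3,\dots,n\}^{V(\mathrm t)}$ be compatible with $\mathrm t$. Define $\mathcal E_n(\mathrm t,\boldsymbol v)$ as the event that

1. $m_{v_\omega}=m(\omega)$ for every node $\omega$; and
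2. for every inner node $\omega$, the edges of $G_n$ that end at $v_\omega$ are exactly the edges $(v_{\omega'},j(\omega',\omega))$ with $\omega'\to\omega$.

For all other $\boldsymbol v\in[n]^{V(\mathrm t)}$, let $\mathcal E_n(\mathrm t,\boldsymbol v)$ be empty.

**Lemma 2.4 (Patterns and neighbourhoods).** *On $\mathcal E_n(\mathrm t,\boldsymbol v)$, the map $\omega\mapsto v_\omega$ is an isomorphism from the inner part of $\mathrm t$ onto $B_r^{G_n}(v_\varnothing)$. For each $o\in[n]$, at most one of the events $\mathcal E_n(\mathrm t,\boldsymbol v)$ with $v_\varnothing=o$ occurs.*

*Proof.* If $\omega$ is at distance less than $r$ from the root, conditions 1 and 2 account for all outgoing and incoming edges of $v_\omega$. So the vertices of $B_r^{G_n}(v_\varnothing)$ are the images of the inner nodes. Any edge between such vertices, including a self-loop, ends at the image of an inner node. By condition 2, it comes from an edge of $\mathrm t$. This proves the first claim.

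For the second, we recover $(\mathrm t,\boldsymbol v)$ from $G_n$ and $o$ one generation at a time. Suppose that $v_\omega$ and the edge joining it to its parent, if any, are known. Then $m(\omega)=m_{v_\omega}$. If $\omega$ is inner, its $\mathsf Y$ children correspond to the other edges ending at $v_\omega$, in increasing order of their starting vertices. If $\omega$ is at distance less than $r$, its $\mathsf O$ children correspond to the other edges $(v_\omega,j)$, in increasing order of $j$. The edge numbers are those in $G_n$. ∎

## 3. Local convergence

By Lemma 2.1, Theorem 1.2 is a special case of the following result.

**Theorem 3.1 (Local convergence for regular rules).** *If $G_n$ is generated by a regular rule, then it converges vertex-marked locally in probability to $\mathrm{RPPT}(M,\delta)$.*

The proof rests on one estimate, in which $\lceil n\boldsymbol a\rceil$ is taken coordinatewise.

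**Proposition 3.2 (Probability of a pair of patterns).** *Let the rule be regular. Let $\mathrm t_1,\mathrm t_2\in\mathcal T$ and $\boldsymbol a_i\in D(\mathrm t_i)$, with all coordinates of $(\boldsymbol a_1,\boldsymbol a_2)$ distinct. Then*
$$
\liminf_{n\to\infty}\ n^{|E(\mathrm t_1)|+|E(\mathrm t_2)|}\,\mathbb P\big(\mathcal E_n(\mathrm t_1,\lceil n\boldsymbol a_1\rceil)\cap\mathcal E_n(\mathrm t_2,\lceil n\boldsymbol a_2\rceil)\big)\ \ge\ f(\mathrm t_1,\boldsymbol a_1)f(\mathrm t_2,\boldsymbol a_2).
$$

### 3.1. First and second moment convergence

*Proof of Theorem 3.1 subject to Proposition 3.2.* Let $h\geq0$ be a test function. Write $h(\mathrm t,\boldsymbol a)$ for its value on the inner part of $\mathrm t$ with marks $a_\omega$. By Lemma 2.3,
$$
\bar h=\sum_{\mathrm t\in\mathcal T}\int_{D(\mathrm t)}h(\mathrm t,\boldsymbol a)f(\mathrm t,\boldsymbol a)\,\mathrm d\boldsymbol a .
$$
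By Lemma 2.4, and since $|V(\mathrm t)|=|E(\mathrm t)|+1$,
$$
\begin{aligned}
X_n(h)&\ge\frac1n\sum_{\mathrm t\in\mathcal T}\ \sum_{\boldsymbol v\in[n]^{V(\mathrm t)}}h(\mathrm t,\boldsymbol v/n)\,\mathbf 1_{\mathcal E_n(\mathrm t,\boldsymbol v)}\\
&\ge\sum_{\mathrm t\in\mathcal T}\int_{D(\mathrm t)}h\big(\mathrm t,\lceil n\boldsymbol a\rceil/n\big)\,n^{|E(\mathrm t)|}\,\mathbf 1_{\mathcal E_n(\mathrm t,\lceil n\boldsymbol a\rceil)}\,\mathrm d\boldsymbol a .
\end{aligned}
$$
Multiply these bounds for two non-negative test functions $h_1,h_2$, and take expectations. For almost every $(\boldsymbol a_1,\boldsymbol a_2)$, all coordinates are distinct and $h_i(\mathrm t_i,\cdot)$ is continuous at $\boldsymbol a_i$. Proposition 3.2 and Fatou's lemma therefore give
$$
\liminf_{n\to\infty}\mathbb E[X_n(h_1)X_n(h_2)]\ge\bar h_1\bar h_2. \tag{3.1}
$$

Now let $h$ be any test function. After an affine change, we may assume $0\le h\le1$. Note that $X_n(1)=1$ and $X_n(1-h)=1-X_n(h)$. Applying (3.1) to the pairs $(h,1)$ and $(1-h,1)$ shows that $\mathbb E[X_n(h)]\to\bar h$. Applying it to $(h,1-h)$ then gives
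$$
\limsup_{n\to\infty}\mathbb E[X_n(h)^2]\le\bar h-\bar h(1-\bar h)=\bar h^2 .
$$
Hence $X_n(h)\to\bar h$ in $L^2$, and so in probability. ∎

### 3.2. Proof of Proposition 3.2

Regard $\mathrm t_1$ and $\mathrm t_2$ as one forest, with node set $V$, inner node set $V^\circ$ and edge set $E$. Put $v_\omega=\lceil na_\omega\rceil$. For large $n$, these labels are distinct, at least 3, and ordered like the $a_\omega$. The event in the proposition is then that conditions 1 and 2 hold for the forest. Also, $f(\mathrm t_1,\boldsymbol a_1)f(\mathrm t_2,\boldsymbol a_2)$ is the product (2.2) taken over the forest.

**Fixing the out-degrees.** Condition 1 has probability $\prod_{\omega\in V}p_{m(\omega)}$. Conditioning on it amounts to overwriting the entries $m_{v_\omega}$ of an i.i.d. sequence by $m(\omega)$. By the strong law, the i.i.d. sequence almost surely satisfies
$$
\max_{v\le n}|m_{[v]}-\mu v|=o(n),\qquad\text{and hence}\qquad\max_{v\le n}m_v=o(n). \tag{3.2}
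$$
Overwriting $|V|$ entries changes the partial sums by $o(n)$, so it preserves (3.2). By Fatou's lemma, it thus suffices to prove the following: for deterministic sequences $\boldsymbol m=\boldsymbol m^{(n)}$ that satisfy condition 1 and (3.2),
$$
n^{|E|}\,\mathbb P_{\boldsymbol m}(\text{condition 2})\to\prod_{\omega\in V^\circ}(m(\omega)+\delta)^{\overline{k(\omega)}}\,a_\omega^{(1-\chi)(m(\omega)+\delta)}\prod_{\omega'\to\omega}\frac{a_{\omega'}^{-\chi}}{\theta}. \tag{3.3}
$$

We need two consequences of (3.2). First, by (2.1) and (P3),
$$
c_{v,j}=(1+o(1))\,\theta v, \tag{3.4}
$$
uniformly over $\min_\omega v_\omega\le v\le n$, over $j\le m_v$, and over the outcomes of the earlier edges. Second, summation by parts bounds $\big|\sum_{v_\omega<v\le n}(m_v-\mu)/v\big|$ by $2\max_{v\le n}|m_{[v]}-\mu v|/v_\omega=o(1)$. Hence, for every $\omega\in V$,
$$
\sum_{v_\omega<v\le n}\frac{m_v}{\theta v}\to(1-\chi)\log\frac1{a_\omega}. \tag{3.5}
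$$

**Attaching the edges one at a time.** Let $S=\{v_\omega:\omega\in V^\circ\}$. Condition 2 asks each of the $|E|$ *prescribed* edges $(v_{\omega'},j(\omega',\omega))$ to end at $v_\omega$, and every other edge to end outside $S$. Say that an edge *complies* if it does what is asked of it. Edges of vertices $v<\min_\omega v_\omega$ always comply.

Suppose that all edges before $(v,j)$ comply. Then the current degrees in $S$ are bounded by a constant that depends only on the forest. Moreover, for every inner node $\omega$ with $v_\omega<v$,
$$
d_{v_\omega}(v-1)=m(\omega)+\#\{\omega':\ \omega'\to\omega,\ v_{\omega'}<v\}. \tag{3.6}
$$
We estimate the conditional probability that $(v,j)$ complies in three cases. All error terms are uniform over the edges and over the compliant histories. By the chain rule, $\mathbb P_{\boldsymbol m}(\text{condition 2})$ is therefore the product of these estimates.

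*(a) Prescribed edges.* Consider the edge that corresponds to $\omega'\to\omega$. The forest has no parallel edges, so no earlier edge of $v_{\omega'}$ ends at $v_\omega$. By (P1) and (3.4), the edge complies with probability
$$
(1+o(1))\,\frac{d_{v_\omega}(v_{\omega'}-1)+\delta}{\theta n a_{\omega'}}.
$$
By (3.6), the numerators for the successive edges pointing to $\omega$ are $m(\omega)+\delta,\dots,m(\omega)+\delta+k(\omega)-1$. So the prescribed edges contribute
$$
(1+o(1))\,n^{-|E|}\prod_{\omega\in V^\circ}(m(\omega)+\delta)^{\overline{k(\omega)}}\prod_{\omega'\to\omega}\frac1{\theta a_{\omega'}}. \tag{3.7}
$$

*(b) The other edges of the vertices $v_\omega$, $\omega\in V$.* There are at most $\sum_{\omega\in V}m(\omega)$ of these. By (P2) and (3.4), each ends in $S$ with probability $O(1/n)$. Together they contribute $1-o(1)$.

*(c) Edges of all other vertices $v$.* The earlier edges of $v$ have avoided $S$, and $v\notin S$. By (P1) and (3.6), the edge $(v,j)$ ends in $S$ with probability $W(v)/c_{v,j}$, where
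$$
W(v)=\sum_{\omega\in V^\circ}(m(\omega)+\delta)\mathbf 1_{\{v_\omega<v\}}+\sum_{\omega'\to\omega}\mathbf 1_{\{v_{\omega'}<v\}}.
$$
The function $W$ is bounded, and vanishes for $v\le\min_\omega v_\omega$. By (3.4), the edge complies with probability $\exp\big(-(1+o(1))W(v)/(\theta v)\big)$. The vertices $v_\omega$, which are excluded here, account for only $O(1/n)$ of the sum $\sum_{v\le n}m_vW(v)/(\theta v)$. Thus, by (3.5), the edges in this case contribute
$$
\exp\Big(-(1+o(1))\sum_{v\le n}\frac{m_vW(v)}{\theta v}+o(1)\Big)\to\prod_{\omega\in V^\circ}a_\omega^{(1-\chi)(m(\omega)+\delta)}\prod_{\omega'\to\omega}a_{\omega'}^{1-\chi}. \tag{3.8}
$$

**Conclusion of the proof.** Multiplying (3.7) and (3.8) gives (3.3). This proves Proposition 3.2, and with it Theorems 3.1 and 1.2. ∎

## 4. Local convergence of model (F)

Rule (F) satisfies (P1) and (P2). Property (P3) can fail, because $c_v-c_{v,j}$ is the total weight of the vertices that $v$ has already chosen. We show that this weight is small with high probability.

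In model (F), write $w_u(v)=d_u(v)+\delta>0$ and $k_n=\max_{v\le n}m_v$. Let $R_n$ be the largest total weight $\sum_{u\in I}w_u(n)$ of a set $I\subseteq[n]$ with $|I|\le k_n$.

**Lemma 4.1 (Weight of the heaviest vertices).** *In model (F), $R_n/n\to0$ in probability.*

*Proof of Theorem 1.3 subject to Lemma 4.1.* Choose deterministic $b_n=o(n)$ with $b_n\geq0$ and $\mathbb P(R_n>b_n)\to0$. Define $\widetilde G_n$ by letting vertex $v\le n$ use rule (F) if $m_v<v$ and the $m_v$ largest current weights sum to at most $b_n$, and rule (E) otherwise. This rule is regular, so Theorem 3.1 applies to $\widetilde G_n$.

Build $\widetilde G_n$ and model (F) with the same choices for as long as their rules agree. Weights never decrease, so the two graphs are equal on the event $\{R_n\le b_n\}$. ∎

*Proof of Lemma 4.1.* For $K\in\mathbb N$, define
$$
g(w)=\min\{1,w/K\}^{\chi},\qquad \Phi_v=\sum_{u\le v}w_u(v)\,g(w_u(v)).
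$$
Fix $\boldsymbol m$ such that the strong law holds for $(m_v)$ and, for every $K$, for $\big((m_v+\delta)g(m_v+\delta)\big)$. Then $k_n=o(n)$, $c_v/v\to\theta$, and $m_v<v$ for all large $v$.

Since $w\le K+wg(w)$, we have $R_n\le Kk_n+\Phi_n$. It is therefore enough to show that
$$
L_K:=\limsup_{n\to\infty}\frac{\mathbb E_{\boldsymbol m}[\Phi_n]}n\to0\qquad\text{as }K\to\infty .
$$
Note that $L_K\le\theta<\infty$, because $\Phi_n\le c_{n+1}$.

**Later draws are lighter.** We use an instance of a known comparison between sampling with and without replacement; see [4]. Suppose that $m_v<v$, and condition on $G_{v-1}$. Abbreviate $w_u=w_u(v-1)$, and let $Z_j$ be the endpoint of $(v,j)$. For $j<m_v$, condition also on $Z_1,\dots,Z_{j-1}$, and let $c$ be the total weight of the vertices not yet chosen. Summing over unordered pairs of such vertices, the conditional mean of $g(w_{Z_j})-g(w_{Z_{j+1}})$ is
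$$
\sum_{\{x,y\}}\big(g(w_x)-g(w_y)\big)\frac{w_xw_y}{c}\Big(\frac1{c-w_x}-\frac1{c-w_y}\Big)\ge0,
$$
since $g$ is non-decreasing. Consequently, for all $j\le m_v$,
$$
\mathbb E_{\boldsymbol m}[g(w_{Z_j})\mid G_{v-1}]\le\mathbb E_{\boldsymbol m}[g(w_{Z_1})\mid G_{v-1}]=\Phi_{v-1}/c_v. \tag{4.1}
$$

**The growth of $\Phi_v$.** We have $g(w+1)\le g(w)+K^{-\chi}$ by concavity, and $g(w+1)\le(1+1/w)^\chi g(w)\le(1+\chi/w)g(w)$. Hence
$$
(w+1)g(w+1)-wg(w)=g(w+1)+w\big(g(w+1)-g(w)\big)\le(1+\chi)g(w)+K^{-\chi}.
$$
Vertex $v$ raises $m_v$ distinct weights by one, and has weight $m_v+\delta$ itself. So (4.1) gives, for all large $v$,
$$
\mathbb E_{\boldsymbol m}[\Phi_v-\Phi_{v-1}]\le(1+\chi)\,m_v\frac{\mathbb E_{\boldsymbol m}[\Phi_{v-1}]}{c_v}+m_vK^{-\chi}+(m_v+\delta)g(m_v+\delta).
$$
Sum this up to $n$, divide by $n$ and let $n\to\infty$. Since $(1+\chi)\mu/\theta=1-\chi^2$, we obtain
$$
L_K\le(1-\chi^2)L_K+\mu K^{-\chi}+\mathbb E\big[(M+\delta)g(M+\delta)\big].
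$$
The last two terms vanish as $K\to\infty$, the second by dominated convergence. As $L_K$ is finite, it follows that $L_K\to0$. ∎

## References

[1] D. Aldous and J. M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In *Probability on Discrete Structures*, Springer (2004), 1–72.

[2] S. Banerjee, P. Deka and M. Olvera-Cravioto. Local weak limits for collapsed branching processes with random out-degrees. arXiv:2302.00562.

[3] A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286 (1999), 509–512.

[4] A. Ben-Hamou, Y. Peres and J. Salez. Weighted sampling without replacement. arXiv:1603.06556.

[5] I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. *Electron. J. Probab.* 6 (2001), no. 23.

[6] N. Berger, C. Borgs, J. T. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014), 1–40.

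[7] S. Bhamidi, R. van der Hofstad, F. den Hollander and R. Ray. Network evolution with self-reinforcement. arXiv:2605.21459.

[8] B. Bollobás and O. Riordan. Mathematical results on scale-free random graphs. In *Handbook of Graphs and Networks*, Wiley-VCH (2003), 1–34.

[9] M. Deijfen, H. van den Esker, R. van der Hofstad and G. Hooghiemstra. A preferential attachment model with random initial degrees. *Ark. Mat.* 47 (2009), 41–72.

[10] S. Dereich and P. Mörters. Random networks with sublinear preferential attachment: the giant component. *Ann. Probab.* 41 (2013), 329–384.

[11] A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551.

[12] R. van der Hofstad. *Random Graphs and Complex Networks, Volume 2*. Cambridge University Press (2024).

[13] T. Y. Y. Lo. Weak local limit of preferential attachment random trees with additive fitness. arXiv:2103.00900.

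[14] A. Rudas, B. Tóth and B. Valkó. Random trees and general branching processes. *Random Structures Algorithms* 31 (2007), 186–202.

[15] H. Scheffé. A useful convergence theorem for probability distributions. *Ann. Math. Statist.* 18 (1947), 434–438.
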